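\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Fk}{F\langle k\rangle}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\let\eps=\varepsilon
\let\sm=\smallsetminus
\let\theta=\vartheta

\begin{document}
\title{Expanded cliques and powers of two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Replacing each vertex of a graph $F$ by a set of $k$ vertices yields a
$2k$-uniform hypergraph $\Fk$. If $\chi(F)=m+1$, then the Tur\'an density of
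$\Fk$ is at most $1-1/m$, and a construction of Frankl and Sidorenko attains
this bound when $m$ is a power of two. We show that for every $k\ge2$ no other
value of $m$ attains it, and that the deficit is then at least
$10^{-13}m^{-19}$, independently of $k$. When $m$ is a power of two and $F$ is
a clique or, more generally, edge-critical, we determine the Tur\'an number of
$\Fk$ exactly for large $n$: every extremal hypergraph is of the
Frankl--Sidorenko type. Keevash and Sudakov had obtained a density gap for
cliques when $k=2$, and the exact result for the triangle. Both of our results
come from a structure theorem for colourings of $k$-sets in which it hardly
depends on the way a $2k$-set is halved whether the two halves get the same
colour.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$q$-graph} $H$ is a family of $q$-element subsets, called
\emph{edges}, of a finite vertex set. We write $|H|$ for the number of its
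edges and $\deg_H(S)$ for the number of edges containing a set $S$. Given a
$q$-graph $J$, the \emph{Tur\'an number} $\ex(n,J)$ is the largest size of a
$J$-free $q$-graph on $n$ vertices, and
$\pi(J)=\lim_{n\to\infty}\ex(n,J)/\binom nq$ is the \emph{Tur\'an density}
of $J$.

For graphs these quantities are governed by the chromatic number. If
$\chi(F)=m+1\ge3$, then $\pi(F)=1-1/m$ by the Erd\H{o}s--Stone
theorem~\cite{ES46}. If, in addition, $F$ is \emph{edge-critical}, i.e., the
deletion of some edge makes it $m$-colourable, then for large $n$ the
extremal graph is complete $m$-partite~\cite{Si68}. For $q\ge3$ there is no
comparable theory, and exact results are scarce (see the survey~\cite{Ke11}).

One of the classical families of hypergraphs for which something can be said
arises from graphs. Given a graph $F$ and an integer $k\ge2$, take pairwise
disjoint $k$-sets $P_w$, one for each vertex $w$ of $F$, and let $\Fk$ be the
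$2k$-graph with the edges $P_w\cup P_{w'}$, where $ww'\in F$. The hypergraphs
$K_r\langle k\rangle$ are known as \emph{expanded cliques} and are often
denoted by $C_r^{(2k)}$.

With a $2k$-graph $H$ on $V$ we associate the graph $G_H$ on $\binom Vk$ in
which two sets are adjacent if their union is an edge of $H$. Copies of $\Fk$
in $H$ correspond to copies of $F$ in $G_H$ formed by pairwise disjoint sets.
As almost all pairs of $k$-sets are disjoint, supersaturation gives
\begin{equation}\label{eq:upper}
  \pi(\Fk)\le 1-\frac1m\,,\qquad\text{where }\chi(F)=m+1\,.
\end{equation}

In order to attain this bound one needs $G_H$ to be close to a complete
$m$-partite graph. This is a severe restriction, because a single edge of $H$
can be halved in many ways. It can be met if $m$ is the order of an elementary
abelian $2$-group $\Gamma$. Given a map $\lambda\colon V\to\Gamma$, write
$\lambda(S)=\sum_{v\in S}\lambda(v)$ and put
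\[
  B_\lambda=\Bigl\{e\in\tbinom V{2k}\colon \lambda(e)\ne0\Bigr\}\,.
\]
We call $B_\lambda$ a \emph{binary hypergraph}. However we halve one of its
edges, the halves have different sums. So $G_{B_\lambda}$ is $m$-colourable
and $B_\lambda$ is $\Fk$-free. Let $b(n)=b(n,k,m)$ be the largest size of such
a hypergraph on $n$ vertices. A random $\lambda$ shows that
$b(n)\ge(1-1/m)\binom n{2k}$.

These observations are due to Frankl~\cite{Fr90} for the triangle and to
Sidorenko~\cite{Si94} for larger cliques. They leave two questions. Can
equality hold in~\eqref{eq:upper} if $m$ is not a power of two? And if $m$ is
a power of two, are binary hypergraphs exactly extremal?

Keevash and Sudakov~\cite{KS05} answered the second question for $F=K_3$,
thereby proving a conjecture of Frankl. For $k=2$ and $F=K_{m+1}$ they also
showed that the inequality~\eqref{eq:upper} is strict unless $m$ is a power of
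two, and that in the latter case all nearly extremal hypergraphs are nearly
binary. By grouping vertices into sets of size $k/2$ one can transfer their
density gap to even $k$, but this reduction is not available for odd $k$. To
our knowledge, the exact Tur\'an number has not been determined for any
expanded clique other than the expanded triangle. Our main result answers both
questions in all uniformities.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and let $F$ be a graph with $\chi(F)=m+1\ge3$.
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{it:gap} If $m$ is not a power of two, then
  \[
    \pi(\Fk)\le 1-\frac1m-\frac1{10^{13}m^{19}}\,.
  \]
\item\label{it:exact} If $m$ is a power of two and $F$ is edge-critical, then
  for all sufficiently large $n$ we have $\ex(n,\Fk)=b(n)$, and every
  $\Fk$-free $2k$-graph with $n$ vertices and $b(n)$ edges is binary.
\end{enumerate}
In particular, $\pi(K_r\langle k\rangle)=\frac{r-2}{r-1}$ if and only if $r-1$
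is a power of two.
\end{theorem}

The gap in~\ref{it:gap} does not depend on $k$. Its polynomial form is
unavoidable, since for $m=2^p+1$ the binary hypergraphs over a group of order
$2^p$ come within $1/(m(m-1))$ of~\eqref{eq:upper}. We do not determine the
value of $\pi(\Fk)$ when $m$ is not a power of two.

Both parts rest on a statement about colourings (Theorem~\ref{thm:st} below).
Suppose that the $k$-sets are coloured evenly with $m$ colours, and that for a
typical $2k$-set two different halvings agree on whether the halves have the
same colour. Then the colours form an elementary abelian $2$-group and, up to
a small error, the colour of a set is a sum over its vertices.

The plan of the article is the following. Section~\ref{sec:st} contains the
precise form of this structure theorem, from which
Theorem~\ref{thm:main}\ref{it:gap} and a stability result follow at once.
Section~\ref{sec:ext} is devoted to Theorem~\ref{thm:main}\ref{it:exact} and
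to the size of the extremal hypergraphs. Auxiliary results are gathered in
Section~\ref{sec:tools}, and the structure theorem itself is proved in
Section~\ref{sec:proof}.

\section{The structure theorem}\label{sec:st}

It will be convenient to work with tuples rather than sets. Unless something
else is said, probabilities refer to tuples whose entries are chosen
independently and uniformly from a finite set $V$. A function on $V^j$ is
\emph{symmetric} if it is invariant under permutations of the coordinates. For
$\lambda\colon V\to\Gamma$ and a tuple $A$ we denote the sum of the values of
$\lambda$ on the entries of $A$ by $\lambda(A)$.

\begin{definition}\label{dfn:coh}
A symmetric colouring $c\colon V^k\to[m]$ is \emph{$\eps$-coherent} if
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{it:bal} $\sum_{\alpha\in[m]}
  \bigl(\PP[c(A)=\alpha]-\frac1m\bigr)^2\le\eps$, and
\item\label{it:sym} there is a symmetric function
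  $W\colon V^{2k}\to\{0,1\}$, called a \emph{witness}, such that
  \[
    \PP\bigl[W(A,A')\ne\one[c(A)=c(A')]\bigr]\le\eps\,,
    \qquad\text{where }A,A'\in V^k\,.
  \]
\end{enumerate}
\end{definition}

\begin{theorem}[Structure Theorem]\label{thm:st}
Let $k,m\ge2$.
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{it:sta} If there is a $10^{-12}m^{-19}$-coherent colouring
  $c\colon V^k\to[m]$, then $m$ is a power of two.
\item\label{it:stb} For every $\eta>0$ there is an $\eps>0$, depending only
  on $k$, $m$, and $\eta$, with the following property. For every
  $\eps$-coherent colouring $c\colon V^k\to[m]$ one can turn $[m]$ into an
  elementary abelian $2$-group $\Gamma$ and find $\lambda\colon V\to\Gamma$
  and $\alpha_0\in\Gamma$ such that
  \[
    \PP[c(A)\ne\lambda(A)+\alpha_0]\le\eta
    \qquad\text{and}\qquad
    \max_{\alpha\in\Gamma}\Bigl|\PP[\lambda(x)=\alpha]-\frac1m\Bigr|\le\eta\,.
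  \]
\end{enumerate}
\end{theorem}

We postpone the proof to Section~\ref{sec:proof} and first explain what the
theorem says about hypergraphs. Asymptotic notation refers to sequences of
hypergraphs whose number of vertices $n$ tends to infinity, while $k$, $m$,
and $F$ are fixed. A map $\lambda\colon V\to\Gamma$ is \emph{almost uniform}
if it takes each value $(1/m+o(1))n$ times. In this case, for every fixed
$j\ge1$ the sum $\lambda(A)$ over a random $A\in V^j$ takes each value with
probability $1/m+o(1)$.

For a $2k$-graph $H$ on $V$ let $W_H\colon V^{2k}\to\{0,1\}$ be $0$ on the
tuples that enumerate an edge of $H$, and $1$ on all other tuples. This
function is symmetric.

\begin{prop}\label{prop:stab}
Let $k\ge2$, let $\chi(F)=m+1\ge3$, and let $H$ be an $\Fk$-free $2k$-graph on
$n$ vertices.
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{it:p1} If
  $|H|\ge\bigl(1-\frac1m-10^{-13}m^{-19}\bigr)\binom n{2k}$ and $n$ is large,
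  then $m$ is a power of two.
\item\label{it:p2} If $|H|\ge\bigl(1-\frac1m-o(1)\bigr)\binom n{2k}$, then
  there is an almost uniform map $\lambda$ into an elementary abelian
  $2$-group of order $m$ such that $|H\triangle B_\lambda|=o(n^{2k})$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma~\ref{lem:col} below shows that if $H$ has density at least
$1-1/m-\gamma-o(1)$, then $W_H$ is the witness of a
$(3\gamma+o(1))$-coherent colouring $c\colon V^k\to[m]$. Taking
$\gamma=10^{-13}m^{-19}$ we obtain~\ref{it:p1} from
Theorem~\ref{thm:st}\ref{it:sta}.

For~\ref{it:p2} we take $\gamma=0$ and apply Theorem~\ref{thm:st}\ref{it:stb}.
With probability $1-o(1)$ the three conditions $W_H(A,A')=1$, $c(A)=c(A')$,
and $\lambda(A)=\lambda(A')$ are equivalent. The last one means
$\lambda(A)+\lambda(A')=0$, as $\Gamma$ has exponent two.
\end{proof}

Part~\ref{it:p1} implies Theorem~\ref{thm:main}\ref{it:gap}.

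\section{Extremal hypergraphs}\label{sec:ext}

In this section $\Gamma$ is an elementary abelian $2$-group of order $m$, and
$F$ is edge-critical with $\chi(F)=m+1$. Following the usual pattern of the
stability method, as in~\cite{KS05}, we first deal with hypergraphs of large
minimum degree. For them we prove somewhat more than is needed: the edges that
violate the binary structure are outnumbered by the edges that are missing
from it.

\begin{theorem}\label{thm:deg}
There is an $n_1$ such that for every $\Fk$-free $2k$-graph $H$ on a set $V$
of $n\ge n_1$ vertices with minimum degree at least
$(1-1/m)\binom{n-1}{2k-1}$ there is a map $\mu\colon V\to\Gamma$ satisfying
\[
  |H\sm B_\mu|\le\tfrac12|B_\mu\sm H|\,.
\]
\end{theorem}

All copies of $\Fk$ needed in the proof are supplied by the next observation.

\begin{fact}\label{fact:emb}
Suppose that $\lambda\colon V\to\Gamma$ satisfies
$|H\triangle B_\lambda|=o(n^{2k})$. Then there is an $\eta=o(1)$ for which the
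following holds when $n$ is large. Let $Z\subseteq V$ have size at most $2k$,
and for each $\alpha\in\Gamma$ let $\cN_\alpha$ be a family of at least
$\eta n^k$ sets $A\in\binom Vk$ with $\lambda(A)=\alpha$. Then one can select
$|V(F)|$ members of each $\cN_\alpha$ such that the selected sets are disjoint
from each other and from $Z$, and any two of them coming from different
families are adjacent in $G_H$.
\end{fact}

\begin{proof}
Let $\eta$ tend to zero so slowly that $\eta n\to\infty$ and
$|H\triangle B_\lambda|=o(\eta^2n^{2k})$. Select the sets independently and
uniformly at random. A given one of them meets $Z$ or another selected set
with probability $O(1/(\eta n))$. Two disjoint sets from different families
have their union in $B_\lambda$. Hence the probability that they are disjoint
but non-adjacent is at most
$\binom{2k}k|B_\lambda\sm H|/(\eta^2n^{2k})=o(1)$. The number of events to be
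avoided is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
Consider any sequence of hypergraphs $H$ satisfying the hypotheses with
$n\to\infty$. It suffices to find $\mu$ for all large members of this
sequence. The degree condition gives $|H|\ge(1-1/m)\binom n{2k}$, so
Proposition~\ref{prop:stab}\ref{it:p2} yields an almost uniform
$\lambda\colon V\to\Gamma$ with $|H\triangle B_\lambda|=o(n^{2k})$. We begin
by relabelling the vertices so that none of them is exceptional.

\begin{claim}\label{cl:vertex}
There is an almost uniform $\mu\colon V\to\Gamma$ such that
$H\triangle B_\mu$ has maximum degree $o(n^{2k-1})$.
\end{claim}

\begin{proof}
Fix $v\in V$; the error terms below are uniform in $v$. For $D\in V^{k-1}$ and
$A\in V^k$ put $N(D,A)=W_H(v,D,A)$. This is a symmetric function of $2k-1$
vertices, and the degree condition says that $\EE N\le1/m+o(1)$.

For every $D$ there is a $\beta(D)\in\Gamma$ with
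\begin{equation}\label{eq:beta}
  \PP_A\bigl[\lambda(A)=\beta(D)\text{ and }N(D,A)=0\bigr]\le k!\,\eta\,,
\end{equation}
where $\eta$ comes from Fact~\ref{fact:emb}. This is trivial if $(v,D)$ has a
repeated entry. Otherwise its entries form a $k$-set $Z$. If no $\beta(D)$
worked, we could apply Fact~\ref{fact:emb} to the families of neighbours of
$Z$ in $G_H$ with a given sum. As $F$ becomes $m$-colourable after the
deletion of a suitable vertex, this would produce a copy of $\Fk$ in which $Z$
represents that vertex. We may choose $\beta$ to be symmetric.

The event $\lambda(A)=\beta(D)$ has probability $1/m+o(1)$.
Comparing~\eqref{eq:beta} with the upper bound on $\EE N$ we infer that
\begin{equation}\label{eq:link}
  \PP\bigl[N(D,A)\ne\one[\lambda(A)=\beta(D)]\bigr]=o(1)\,.
\end{equation}

Write $D=(x,D')$ and $A=(y,A')$. Since $N$ is unchanged when $x$ and $y$ are
exchanged,~\eqref{eq:link} shows that with probability $1-o(1)$ the equations
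\[
  \lambda(A')=\beta(x,D')+\lambda(y)
  \qquad\text{and}\qquad
  \lambda(A')=\beta(y,D')+\lambda(x)
\]
are either both true or both false. Because of $k\ge2$, the element
$\lambda(A')$ takes each value with probability $1/m+o(1)$, independently of
$x$, $y$, and $D'$. So the two right-hand sides coincide with probability
$1-o(1)$. In other words, the symmetric function $g(D)=\beta(D)+\lambda(D)$
satisfies $\PP[g(x,D')\ne g(y,D')]=o(1)$. By Fact~\ref{fact:const} below, $g$
takes some value $\mu(v)$ with probability $1-o(1)$. Now~\eqref{eq:link}
becomes
\begin{equation}\label{eq:link2}
  \PP\bigl[N(D,A)\ne\one[\mu(v)+\lambda(D)+\lambda(A)=0]\bigr]=o(1)\,.
\end{equation}

This defines $\mu$ on all of $V$. If $\mu(v)\ne\lambda(v)$,
then~\eqref{eq:link2} shows that $v$ lies in $\Omega(n^{2k-1})$ members of
$H\triangle B_\lambda$. Thus there are only $o(n)$ such vertices.
Consequently $\mu$ is almost uniform, and~\eqref{eq:link2} remains true with
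$\mu$ in place of $\lambda$. This is the assertion.
\end{proof}

Put $M=B_\mu\sm H$ and call the edges in $H\sm B_\mu$ \emph{bad}. Choose
$\xi=o(1)$ with $0<\xi<1$ such that $M$ has maximum degree at most
$\xi n^{2k-1}$, and set
\[
  \eps_j=\xi^{3^{-j}}\qquad\text{for }0\le j\le k\,.
\]
Thus $\eps_j=\eps_{j+1}^3$ and $\eps_0<\dots<\eps_k=o(1)$. A set $S$ of size
$j\le k$ is \emph{heavy} if $\deg_M(S)>\eps_jn^{2k-j}$. A \emph{core} is a
heavy set that is minimal with respect to inclusion. Neither the empty set nor
any singleton is heavy, so cores have at least two vertices.

The advantage of passing to minimal sets is that few of them can share a
common part. This is a standard device of the $\Delta$-system method; compare,
for instance,~\cite{DEF78} and the decomposition lemma in~\cite{LPR18}.

\begin{claim}\label{cl:two}
Every bad edge contains two distinct cores.
\end{claim}

\begin{proof}
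Let $e$ be bad and let $e=A\cup A'$ be any partition into two $k$-sets. Then
$\mu(A)=\mu(A')$; denote this element by $\alpha_0$. We contend that $A$ or
$A'$ is heavy.

Suppose not. Then for every $\alpha\ne\alpha_0$ all but $o(n^k)$ of the
$(1/m+o(1))\binom nk$ sets with sum $\alpha$ are adjacent to both $A$ and
$A'$. Let $\cN_\alpha$ consist of these common neighbours, and let
$\cN_{\alpha_0}$ consist of all $k$-sets with sum $\alpha_0$. Take an edge
$ww'$ of $F$ such that $F-ww'$ has a proper colouring by $\Gamma$. The
vertices $w$ and $w'$ necessarily get the same colour, which we may assume to
be $\alpha_0$. Represent them by $A$ and $A'$, and represent the other
vertices of $F$ by the sets that Fact~\ref{fact:emb} provides for $\mu$ and
$Z=e$. This yields a copy of $\Fk$ in $H$, a contradiction.

So in every halving of $e$ one of the halves contains a core. In particular,
$e$ contains some core $S$. Since $|S|\ge2$, we can halve $e$ so that both
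halves meet $S$, and a core contained in one of these halves differs from $S$.
\end{proof}

\begin{claim}\label{cl:count}
Every core $S$ is contained in at most $k8^k\eps_k\deg_M(S)$ bad edges.
\end{claim}

\begin{proof}
Put $j=|S|$. By Claim~\ref{cl:two} a bad edge $e\supseteq S$ contains a core
$S'\ne S$. Let $R=S\cap S'$, $i=|R|$, and $j'=|S'|$. By minimality neither
core contains the other. Hence $i<\min(j,j')$ and $R$ is not heavy. There are
at most $k2^k$ choices for $R$ and $j'$.

Fix them, and count the pairs $(S',f)$ such that $S'$ is a core of size $j'$
and $R\subseteq S'\subseteq f\in M$. Each $f$ has at most $4^k$ subsets, so
the number of possibilities for $S'$ is at most
\[
  \frac{4^k\deg_M(R)}{\eps_{j'}n^{2k-j'}}
  \le 4^k\frac{\eps_i}{\eps_{j'}}\,n^{j'-i}
  \le 4^k\eps_{i+1}^2n^{j'-i}
  \le 4^k\eps_k\eps_j\,n^{j'-i}\,.
\]
The rest of $e$ can be chosen in at most $n^{2k-j-j'+i}$ ways. Altogether
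there are at most $k8^k\eps_k\eps_jn^{2k-j}$ possibilities for $e$, and
$\eps_jn^{2k-j}<\deg_M(S)$.
\end{proof}

Summing over all cores we arrive at
\[
  |H\sm B_\mu|\le k8^k\eps_k\sum_S\deg_M(S)\le k32^k\eps_k|M|\,,
\]
which is at most $|M|/2$ for large $n$.
\end{proof}

It remains to remove the assumption on the minimum degree.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{it:exact}]
Add a vertex with a random label to a largest binary hypergraph on $n-1$
vertices. The expected degree of the new vertex shows that
\begin{equation}\label{eq:incr}
  b(n)-b(n-1)\ge\Bigl(1-\frac1m\Bigr)\binom{n-1}{2k-1}\,.
\end{equation}

Let $H$ be $\Fk$-free with $n>n_1+\binom{n_1}{2k}$ vertices and
$|H|\ge b(n)$. As long as the current hypergraph has $n'>n_1$ vertices and one
of them has degree less than $(1-1/m)\binom{n'-1}{2k-1}$, delete such a
vertex. By~\eqref{eq:incr} the final hypergraph $H'$, with $n'$ vertices,
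satisfies
\[
  |H'|\ge b(n')+(n-n')\,.
\]
The choice of $n$ rules out $n'=n_1$. So Theorem~\ref{thm:deg} applies to $H'$
and provides a map $\mu$ with
\[
  |H'|\le|B_\mu|-\tfrac12|B_\mu\sm H'|\le b(n')-\tfrac12|B_\mu\sm H'|\,.
\]
Therefore $n'=n$, $|H|=b(n)$, and $B_\mu\subseteq H$. Since
$|H\sm B_\mu|\le\frac12|B_\mu\sm H|=0$, we conclude that $H=B_\mu$.
\end{proof}

The best labellings are slightly unbalanced, as was shown in~\cite{KS05} for
$m=2$. We close this section by computing how much this gains. Let $h_k(x)$ be
the coefficient of $w^{2k}$ in $e^{xw-w^2/2}$, which is a multiple of a
Hermite polynomial, and put $\kappa_k=-\min_{x\in\mathbb R}h_k(x)$. For
example, $h_2(x)=(x^4-6x^2+3)/24$ and $\kappa_2=1/4$.

\begin{prop}
Under the assumptions of Theorem~\ref{thm:main}\ref{it:exact} we have
\[
  \ex(n,\Fk)=\Bigl(1-\frac1m\Bigr)
  \biggl(\binom n{2k}+\bigl(\kappa_k+o(1)\bigr)n^k\biggr)\,.
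\]
\end{prop}

\begin{proof}
Let $K(s)$ be the coefficient of $z^{2k}$ in
$(1+z)^{(n+s)/2}(1-z)^{(n-s)/2}$. For a character $\psi$ of $\Gamma$ put
$s_\psi=\sum_{v\in V}\psi(\lambda(v))$. Then
$\sum_{e\in\binom V{2k}}\psi(\lambda(e))=K(s_\psi)$, and the orthogonality of
characters gives
\[
  |B_\lambda|=\Bigl(1-\frac1m\Bigr)\binom n{2k}-\frac1m\sum_{\psi\ne1}K(s_\psi)\,.
\]
The substitution $s=x\sqrt n$, $z=w/\sqrt n$ shows that $n^{-k}K(x\sqrt n)$ is
a polynomial of degree $2k$ in $x$, with leading coefficient $1/(2k)!$, which
converges coefficientwise to $h_k(x)$. Hence
$K(s)\ge-(\kappa_k+o(1))n^k$ uniformly in $s$, which proves the upper bound.

For the lower bound let $x_*$ minimise $h_k$, and use each nonzero label
$(n-x_*\sqrt n)/m+O(1)$ times. Then $s_\psi=x_*\sqrt n+O(1)$ for all
$\psi\ne1$ simultaneously.
\end{proof}

\section{Tools}\label{sec:tools}

Here we supply the auxiliary statements that were used above or will be used
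in Section~\ref{sec:proof}.

\subsection{Nearly extremal graphs}

We need three known results: supersaturation~\cite{ES83}, the graph removal
lemma (see~\cite{CF13}), and F\"uredi's form of the stability
theorem~\cite{Fu15}.

\begin{theorem}\label{thm:graphs}
Fix a graph $F$ with $\chi(F)=m+1$, and let $G$ be a graph on $N$ vertices.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $G$ contains $o(N^{|V(F)|})$ copies of $F$, then it contains
  $o(N^{m+1})$ copies of $K_{m+1}$.
\item If $G$ contains $o(N^{m+1})$ copies of $K_{m+1}$, then it can be made
  $K_{m+1}$-free by deleting $o(N^2)$ edges.
\item If $G$ is $K_{m+1}$-free and has at least $(1-1/m)N^2/2-t$ edges, then
  it can be made $m$-colourable by deleting at most $t$ edges.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:col}
Let $\chi(F)=m+1\ge3$ and $\gamma\ge0$. If $H$ is an $\Fk$-free $2k$-graph on
a set $V$ of $n$ vertices with $|H|\ge(1-1/m-\gamma-o(1))\binom n{2k}$, then
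there is a $(3\gamma+o(1))$-coherent colouring $c\colon V^k\to[m]$ with
witness $W_H$.
\end{lemma}

\begin{proof}
The graph $G_H$ has $N=\binom nk$ vertices and at least
$(1-1/m-\gamma-o(1))N^2/2$ edges. Each copy of $F$ in $G_H$ involves two
intersecting sets, so there are $o(N^{|V(F)|})$ such copies. Applying the
three parts of Theorem~\ref{thm:graphs} in turn, we get a colouring
$c\colon\binom Vk\to[m]$ for which at most $(\gamma+o(1))N^2/2$ edges of $G_H$
are monochromatic.

Let $\nu_\alpha$ be the proportion of sets of colour $\alpha$, and put
$\theta=\sum_\alpha(\nu_\alpha-1/m)^2$. Two random $k$-sets have different
colours with probability $1-\sum_\alpha\nu_\alpha^2=1-1/m-\theta$. They have
different colours and are adjacent with probability at least
$1-1/m-2\gamma-o(1)$. Hence both $\theta$ and the probability that they have
different colours and are non-adjacent are at most $2\gamma+o(1)$. Finally,
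they have the same colour and are adjacent with probability at most
$\gamma+o(1)$.

Now give each $k$-tuple with distinct entries the colour of its underlying
set, and give colour $1$ to all other tuples. This changes the above
probabilities by $o(1)$.
\end{proof}

\subsection{Two averaging arguments}

The first of the following two facts is a form of the Welch
bound~\cite{We74}. It says that in a space of bounded dimension independent
random vectors can be nearly orthogonal only if they are short.

\begin{fact}\label{fact:welch}
If $X$ and $Y$ are independent, identically distributed, bounded random
vectors in $\mathbb R^m$, then
$\bigl(\EE\|X\|^2\bigr)^2\le m\,\EE\langle X,Y\rangle^2$.
\end{fact}

\begin{proof}
We have
\[
  \EE\langle X,Y\rangle^2=\sum_{i,j}(\EE X_iX_j)^2\ge\sum_i(\EE X_i^2)^2
  \ge\frac1m\Bigl(\sum_i\EE X_i^2\Bigr)^2\,.\qedhere
\]
\end{proof}

\begin{fact}\label{fact:const}
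Let $j\ge1$ and let $g$ be a symmetric function on $V^j$ such that
$\PP[g(x,u)\ne g(y,u)]\le\delta$, where $x,y\in V$ and $u\in V^{j-1}$. Then
$g$ takes some value with probability at least $1-j\delta$.
\end{fact}

\begin{proof}
Transform a random $A\in V^j$ into an independent $A'\in V^j$ one coordinate
at a time. Each step changes $g$ with probability at most $\delta$, so
$\PP[g(A)\ne g(A')]\le j\delta$. Now fix the best $A'$.
\end{proof}

\subsection{Perfect arrays}

Powers of two enter through the following concept.

\begin{definition}\label{dfn:perfect}
An array $c\colon X\times U\to[m]$ is \emph{perfect} if
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{it:onto} each row and each column contains all $m$ colours, and
\item\label{it:swap} $c(x,u)=c(y,v)$ implies $c(y,u)=c(x,v)$, for all
  $x,y\in X$ and $u,v\in U$.
\end{enumerate}
\end{definition}

Colours may be repeated within a row or column. For Latin squares,
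condition~\ref{it:swap} is the four-cycle condition, which is known to
characterise elementary abelian $2$-groups (see~\cite{Ca76}); Keevash and
Sudakov~\cite{KS05} also obtain their groups from a condition of this kind.
The same conclusion holds for all perfect arrays.

\begin{lemma}\label{lem:array}
Let $c\colon X\times U\to[m]$ be perfect, $x_1\in X$, and $u_1\in U$. Then
there is a unique binary operation $+$ on $[m]$ such that
\begin{equation}\label{eq:add}
  c(x,u)=c(x,u_1)+c(x_1,u)\qquad\text{for all }x\in X,\ u\in U\,,
\end{equation}
and this operation makes $[m]$ an elementary abelian $2$-group.
\end{lemma}

\begin{proof}
Uniqueness is clear, because $(c(x,u_1),c(x_1,u))$ runs through all pairs of
colours.

Fix $x,y\in X$ and a colour $\alpha$. There are $u$ and $v$ with
$c(x,u)=\alpha=c(y,v)$, and any such $u$ and $v$ satisfy $c(y,u)=c(x,v)$. So
this common value depends on neither $u$ nor $v$; call it
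$\sigma_{xy}(\alpha)$. For all $u\in U$ we then have
\[
  c(y,u)=\sigma_{xy}\bigl(c(x,u)\bigr)
  \qquad\text{and}\qquad
  c(x,u)=\sigma_{xy}\bigl(c(y,u)\bigr)\,.
\]
Since every row contains all colours, it follows that
$\sigma_{xy}^2=\mathrm{id}$ and that $\sigma_{xz}=\sigma_{yz}\sigma_{xy}$ for
all $z\in X$.

Put $\tau_x=\sigma_{x_1x}$. The permutations $\tau_x$, $\tau_y$, and
$\tau_y\tau_x=\sigma_{xy}$ all square to the identity, whence $\tau_x$ and
$\tau_y$ commute. So the group $\Gamma$ generated by all the $\tau_x$ is an
elementary abelian $2$-group. Let $o=c(x_1,u_1)$. As $\tau_x(o)=c(x,u_1)$ runs
through all colours, $\Gamma$ is transitive, and a transitive abelian
permutation group is regular. Identify $\Gamma$ with $[m]$ by means of
$\tau\mapsto\tau(o)$. Then $\tau_x$ is the translation by $c(x,u_1)$, and the
equation $c(x,u)=\tau_x(c(x_1,u))$ turns into~\eqref{eq:add}.
\end{proof}

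\section{Proof of the Structure Theorem}\label{sec:proof}

Let $c\colon V^k\to[m]$ be $\eps$-coherent, where $\eps\le1$, and put
$P(A,A')=\one[c(A)=c(A')]$. Since $P$ agrees with a symmetric function with
probability at least $1-\eps$, for every permutation $\sigma$ of the $2k$
coordinates we have
\begin{equation}\label{eq:perm}
  \PP[P\ne P\circ\sigma]\le2\eps\,.
\end{equation}

We shall cut the $k$-tuples into two pieces, regard $c$ as an array, and show
that a small random subarray is perfect.
Condition~\ref{it:swap} of Definition~\ref{dfn:perfect} will come directly
from~\eqref{eq:perm}. The real issue is condition~\ref{it:onto}, for which we
need to know that a part of a tuple reveals almost nothing about its colour.

For $0\le a\le k$ and $x\in V^a$ let $p_x\in\mathbb R^m$ be the distribution
of $c(x,u)$, where $u\in V^{k-a}$ is random. Put
\[
  d_x=p_x-\Bigl(\frac1m,\dots,\frac1m\Bigr)
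  \qquad\text{and}\qquad
  \theta_a=\EE\|d_x\|^2\,.
\]
Notice that $\|d_x\|\le1$ and that
$\langle p_x,p_y\rangle=1/m+\langle d_x,d_y\rangle$ for tuples $x$, $y$ of any
lengths. Definition~\ref{dfn:coh}\ref{it:bal} says that $\theta_0\le\eps$.

\begin{claim}\label{cl:theta}
If $1\le a\le k-1$ and $b=\max(0,2a-k)$, then $b<a$ and
\[
  \theta_a^2\le m(4\eps+2\theta_b)\,.
\]
\end{claim}

\begin{proof}
The inequality $b<a$ is immediate. Take random $x,y\in V^a$ and
$u,v\in V^{k-a}$. We redistribute these $2k$ vertices so that as many entries
of $x$ and $y$ as possible land on the same side. Namely, we write
\[
  (x,y)=(z,w)\qquad\text{and}\qquad(u,v)=(u',v')\,,
\]
where $z\in V^{2a-b}$, $w\in V^b$, $u'\in V^{k-2a+b}$, and $v'\in V^{k-b}$.
By~\eqref{eq:perm} the random variable
\[
  Q=P\bigl((x,u),(y,v)\bigr)-P\bigl((z,u'),(w,v')\bigr)
\]
satisfies $\EE Q^2\le2\eps$. Its conditional expectation given $(x,y)$ is
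\[
  \langle p_x,p_y\rangle-\langle p_z,p_w\rangle
  =\langle d_x,d_y\rangle-\langle d_z,d_w\rangle\,.
\]
Together with $\langle d_z,d_w\rangle^2\le\|d_w\|^2$ this yields
\[
  \EE\langle d_x,d_y\rangle^2\le2\EE Q^2+2\EE\|d_w\|^2\le4\eps+2\theta_b\,,
\]
and it remains to apply Fact~\ref{fact:welch} to $d_x$ and $d_y$.
\end{proof}

\begin{claim}\label{cl:sample}
Let $1\le a\le k-1$, and choose $x_1,\dots,x_s\in V^a$ and
$u_1,\dots,u_s\in V^{k-a}$ independently at random. The probability that the
$s\times s$ array $\bigl(c(x_i,u_j)\bigr)$ is not perfect is at most
\[
  2s^4\eps+4sm^2(\theta_a+\theta_{k-a})+2sm\,e^{-s/(2m)}\,.
\]
\end{claim}

\begin{proof}
Condition~\ref{it:swap} of Definition~\ref{dfn:perfect} holds trivially if the
two rows or the two columns have the same index. In every other case the four
tuples involved are independent, and by~\eqref{eq:perm} the condition fails
with probability at most $2\eps$. This accounts for the first term.

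By Markov's inequality, the probability that some coordinate of $p_{x_i}$ is
smaller than $1/(2m)$ is at most $4m^2\theta_a$. If there is no such
coordinate, then the $i$th row misses some colour with probability at most
$m(1-1/(2m))^s\le me^{-s/(2m)}$. As $c$ is symmetric, the same argument
applies to the columns, with $\theta_{k-a}$ in place of $\theta_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:st}\ref{it:sta}]
Here $\eps=10^{-12}m^{-19}$. We cut the tuples in the middle, since then two
applications of Claim~\ref{cl:theta} suffice, whatever the value of $k$.

The case $a=1$ of that claim gives $\theta_1\le\sqrt{6m\eps}$, and $\theta_0$
obeys the same bound. If $1\le a\le\lceil k/2\rceil$, then $a\le k-1$ and
$b\le1$. Consequently
\[
  \theta_a^2\le m\bigl(4\eps+2\sqrt{6m\eps}\bigr)\le9m\sqrt{m\eps}\,,
  \qquad\text{i.e.,}\qquad
  \theta_a\le3m^{3/4}\eps^{1/4}=\frac{3}{1000\,m^4}\,.
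\]

Now use Claim~\ref{cl:sample} with $a=\lfloor k/2\rfloor$ and $s=8m^2$. The
probability of failure is at most
\[
  8192\,m^8\eps+0.192+16m^3e^{-4m}<\frac14\,.
\]
So a perfect array with $m$ colours exists, and by Lemma~\ref{lem:array} the
number $m$ is a power of two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:st}\ref{it:stb}]
This time we cut off a single vertex, i.e., we use Claim~\ref{cl:sample} with
$a=1$. Fix $\delta\in(0,1)$ with $2k\delta\le\eta$ and
$2\delta+\sqrt{2\delta}\le\eta$, and take $s$ so large that
$2(s+1)me^{-s/(2m)}\le\delta/4$. By Claim~\ref{cl:theta} and induction on $a$,
the numbers $\theta_1,\dots,\theta_{k-1}$ are bounded by functions of $k$,
$m$, and $\eps$ that tend to zero with $\eps$. Hence we can choose $\eps$ so
small that $\theta_{k-1}\le\delta$ and that the bound in
Claim~\ref{cl:sample} is at most $\delta/2$, both for $s$ and for $s+1$.

Choose random $x_1,\dots,x_s,x\in V$ and $u_1,\dots,u_s,u\in V^{k-1}$. With
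probability at least $1-\delta$, both the $s\times s$ array
$\bigl(c(x_i,u_j)\bigr)$ and its extension by the row $x$ and the column $u$
are perfect. We can therefore fix $x_1,\dots,x_s$ and $u_1,\dots,u_s$ so that
the smaller array is perfect, and its extension is perfect with probability at
least $1-\delta$ over the choice of $x$ and $u$.

Let $\Gamma$ be the group that Lemma~\ref{lem:array} associates with the
smaller array, its first row, and its first column. By the uniqueness asserted
in that lemma, every perfect extension gives rise to the same group. Setting
$\lambda(x)=c(x,u_1)$ we thus obtain
\begin{equation}\label{eq:almost}
  \PP\bigl[c(x,u)\ne\lambda(x)+c(x_1,u)\bigr]\le\delta\,.
\end{equation}

Consider the symmetric function $g(A)=c(A)+\lambda(A)$ on $V^k$.
By~\eqref{eq:almost}, with probability at least $1-\delta$ we have
$g(x,u)=c(x_1,u)+\lambda(u)$, and the right-hand side does not involve $x$.
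Hence $\PP[g(x,u)\ne g(y,u)]\le2\delta$. Fact~\ref{fact:const} now provides an
$\alpha_0\in\Gamma$ with
\[
  \PP[c(A)\ne\lambda(A)+\alpha_0]\le2k\delta\le\eta\,.
\]

Finally,~\eqref{eq:almost} and $\theta_{k-1}\le\delta$ show that there is a
$u\in V^{k-1}$ with
\[
  \PP_x\bigl[c(x,u)\ne\lambda(x)+c(x_1,u)\bigr]+\|d_u\|^2\le2\delta\,.
\]
For this $u$ the map $x\mapsto c(x,u)$ takes each value with a probability
within $\sqrt{2\delta}$ of $1/m$, and it agrees with a translate of $\lambda$
with probability at least $1-2\delta$. So $\lambda$ takes each value with a
probability within $2\delta+\sqrt{2\delta}\le\eta$ of $1/m$, as required.
\end{proof}

\end{document}
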